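\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{Pieri's rule, $q$-multiplicities and one dimension sums:\\ a short proof of Lecouvey's identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The polynomials $u_{\lambda,\mu}(q)$ and $U_{\lambda,\mu}(q)$ are alternating sums over the symmetric group which quantize tensor product multiplicities for the root systems $B_n$, $C_n$ and $D_n$. Lecouvey expanded them in Kostka-Foulkes polynomials of type $A$. He then showed that for $\mu=(1^n)$ each of them is a power of $q$ times the one dimension sum of type $C_n^{(1)}$. We give a short proof of these results. The comparison with the one dimension sum comes from evaluating $s_\lambda\prod_{i<j}(1-x_ix_j)^{-1}$ at $x_i=q^{-i}$ in two ways, and the passage from $u$ to $U$ is a shift of one index. Starting from the explicit descriptions of the three polynomials, this comparison uses only the bialternant formula, Pieri's rule and the one-variable branching rule for Schur functions.
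\end{abstract}

\section{Introduction}

Let $\lambda$ and $\mu$ belong to the set $\mathcal{P}_n$ of partitions with at most $n$ nonzero parts. The Kostka-Foulkes polynomial $K_{\lambda,\mu}(q)$ of type $A_{n-1}$ is an alternating sum of values of a $q$-partition function. It is also the generating function of the charge on tableaux, by a theorem of Lascoux and Sch\"{u}tzenberger \cite{LSc}. Nakayashiki and Yamada \cite{NY} deduced that it is a one dimension sum, that is, the generating function of the energy on the highest weight vertices of given weight in a tensor product of affine crystals.

For the root systems $B_n$, $C_n$ and $D_n$, Lecouvey \cite{L1} defined two alternating sums $u_{\lambda,\mu}(q)$ and $U_{\lambda,\mu}(q)$ which quantize multiplicities in tensor products. Shimozono and Zabrocki \cite{SZ} built other quantizations $K^{\diamondsuit}_{\lambda,\mu}(q)$ from creation operators. A third one is the one dimension sum $X_{\lambda,\mu}(q)$ of type $C_n^{(1)}$, due to Hatayama, Kuniba, Okado and Takagi \cite{HKOT}. In \cite{L2}, Lecouvey expands $u_{\lambda,\mu}(q)$ and $U_{\lambda,\mu}(q)$ in the polynomials $K_{\nu,\mu}(q)$, and arrives at the following main result: for every $n\geq1$ and every $\lambda\in\mathcal{P}_n$,
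\begin{equation}
\begin{aligned}
K^{(1,1)}_{\lambda,(1^n)}(q)&=u_{\lambda,(1^n)}(q^2)=q^{n-|\lambda|}X_{\lambda,(1^n)}(q^2),\\
K^{(2)}_{\lambda,(1^n)}(q)&=U_{\lambda,(1^n)}(q^2)=q^{2(n-|\lambda|)}X_{\lambda,(1^n)}(q^2).
\end{aligned}
\label{main}
\end{equation}

The first line is obtained in \cite{L2} by comparing crystal structures of types $A_{2n-1}$ and $C_n$ on the same sets of words. The argument calls on Littlewood's restriction rule, the Robinson-Schensted correspondence and the theorem of \cite{NY}. The second line needs in addition the symmetry of the charge under transposition, and a case analysis of the energy of conjugate oscillating tableaux.

Later work has gone towards greater generality. Shimozono \cite{Sh} extended the second line to all $\mu$, using virtual crystals and a bijection of Delest, Dulucq and Favreau. The large rank $X=K$ theorem was completed for rows in \cite{LS}, and proved for general Kirillov-Reshetikhin crystals in \cite{LOS} by means of a Dynkin diagram automorphism. Related identities for columns are derived from Morris-type recurrences in \cite{CKL} and from Koornwinder polynomials in \cite{GILL}. The work closest to ours is that of Rubey, Sagan and Westbury \cite{RSW}, who prove that Sundaram's correspondence for oscillating tableaux preserves descent sets. Together with the charge formula and Lecouvey's expansion, their theorem gives another proof of the first line of (\ref{main}).

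In this article we compare $u$, $U$ and $X$ directly. Put $d=(n-|\lambda|)/2$ and $\pi_n=\prod_{k=1}^n(q^k-1)$, and let $G$ be the component of degree $n$ of $s_\lambda\prod_{i<j}(1-x_ix_j)^{-1}$. We show that
\begin{equation*}
q^{-d}u_{\lambda,(1^n)}(q)=\pi_n\,G(q^{-1},q^{-2},\ldots)=X_{\lambda,(1^n)}(q).
\end{equation*}
The left equality rests on a telescoping product, and the right one on Pieri's rule. To obtain $U$ in place of $u$, one takes the product over $i\leq j$. At $x_i=q^{-i}$ we have $x_ix_j=q\,x_ix_{j+1}$, so this only multiplies the result by $q^d$. This observation replaces the whole conjugation argument of \cite{L2}. The comparison involves no insertion algorithm, charge, restriction rule or Littlewood-Richardson coefficient, and it does not assume the theorem of \cite{NY}. It concerns $\mu=(1^n)$, as in \cite{L2}, and we do not reprove the later generalizations.

The two lemmas of Section \ref{sec_proof} are known in other forms, and we prove both in full. Lemma \ref{lem_spec} is equivalent to the classical hook formula for $K_{\nu,(1^n)}(q)$ \cite[III.6, Example 2]{Mac}. Our proof removes one variable at a time, as in the recurrence of Morris \cite{Mo}. Lemma \ref{lem_paths} is the large rank case of the quasisymmetric expansion of \cite{RSW}, and is closely related to Sundaram's Cauchy identity \cite{Su}. We prove it by the method of Gessel \cite{Ge} and Fomin \cite{Fo} for counting paths in Young's lattice. The summation (\ref{geom}) is the usual specialization of a fundamental quasisymmetric function \cite[Section 7.19]{St}. Our contribution is the route from these elementary computations to (\ref{main}), in particular the step from $u$ to $U$.

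\bigskip

Section 2 collects the definitions. In Section 3 we write $K$, $u$ and $U$ as values of a single linear form. This gives Lecouvey's expansion for every $\mu$, and hence the left equalities in (\ref{main}). The right equalities are proved in Section 4, which takes from Section 3 only Lemma \ref{lem_form}.

\bigskip

\noindent\textbf{Notation: }We write $[x^\beta]F$ for the coefficient of $x^\beta=x_1^{\beta_1}\cdots x_n^{\beta_n}$ in a series $F$, and $F^{[r]}$ for its homogeneous component of degree $r$ in the $x_i$. We set $|\beta|=\sum_i\beta_i$ and $\rho=(n,\ldots,1)$. The symbol $\diamondsuit$ stands for $(1,1)$ or $(2)$.

\section{Background}

\subsection{Convention for the Schur functions}

Our symmetric functions have coefficients in $\mathbb{Z}[q]$. For two partitions, $\nu\prec\lambda$ means that $\lambda_1\geq\nu_1\geq\lambda_2\geq\nu_2\geq\cdots$. We use three textbook formulas \cite[I.3 and I.5]{Mac}. They are the bialternant formula for $\lambda\in\mathcal{P}_n$, Pieri's rule and the one-variable branching rule:
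\begin{align}
\sum_{\sigma\in\mathcal{S}_n}(-1)^{l(\sigma)}x^{\sigma(\lambda+\rho)-\rho}&=s_\lambda(x_1,\ldots,x_n)\prod_{1\leq i<j\leq n}(1-x_j/x_i),\label{bialt}\\
\sum_{\kappa:\ \nu\prec\kappa}z^{|\kappa|-|\nu|}s_\kappa(y)&=s_\nu(y)\prod_i(1-zy_i)^{-1},\label{pieri}\\
\sum_{\nu:\ \nu\prec\lambda}z^{|\lambda|-|\nu|}s_\nu(y)&=s_\lambda(y,z).\label{branch}
\end{align}
Here $y$ is any set of variables and $z$ is one more variable. We also set
\begin{equation*}
\Omega_{(1,1)}=\prod_{1\leq i<j}(1-x_ix_j)^{-1}\quad\text{and}\quad\Omega_{(2)}=\prod_{1\leq i\leq j}(1-x_ix_j)^{-1}.
\end{equation*}

\subsection{Branching coefficients}

This subsection is needed only in \ref{sub_dec}. Let $\mathcal{P}^{(1,1)}$ (resp.\ $\mathcal{P}^{(2)}$) be the set of partitions whose columns (resp.\ rows) have even length. Littlewood's identities \cite[I.5, Example 5]{Mac} read $\Omega_\diamondsuit=\sum_{\gamma\in\mathcal{P}^\diamondsuit}s_\gamma$. With the Littlewood-Richardson coefficients defined by $s_\gamma s_\lambda=\sum_\nu c^\nu_{\gamma,\lambda}s_\nu$, they give
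\begin{equation}
s_\lambda\Omega_\diamondsuit=\sum_\nu m^\diamondsuit_{\lambda,\nu}\,s_\nu\quad\text{where}\quad m^\diamondsuit_{\lambda,\nu}=\sum_{\gamma\in\mathcal{P}^\diamondsuit}c^\nu_{\gamma,\lambda}.\label{def_m}
\end{equation}
For $\lambda,\nu\in\mathcal{P}_n$ these integers have classical interpretations \cite{Li,KT}. Write $V^\Gamma(\lambda)$ for the irreducible module of highest weight $\lambda$ of a group $\Gamma$, and $[V:W]$ for the multiplicity of $V$ in the restriction of $W$. Then
\begin{equation}
\begin{aligned}
m^{(1,1)}_{\lambda,\nu}&=[V^{Sp_{2n}}(\lambda):V^{GL_{2n}}(\nu)]=[V^{GL_n}(\lambda):V^{SO_{2n}}(\nu)],\\
m^{(2)}_{\lambda,\nu}&=[V^{SO_{2n}}(\lambda):V^{GL_{2n}}(\nu)]=[V^{GL_n}(\lambda):V^{Sp_{2n}}(\nu)].
\end{aligned}
\label{interp}
\end{equation}

\subsection{The polynomials $K_{\lambda,\mu}(q)$, $u_{\lambda,\mu}(q)$ and $U_{\lambda,\mu}(q)$}

Let $S$ be a power series in $q$ whose coefficients are Laurent polynomials in $x_1,\ldots,x_n$. For $\lambda,\mu\in\mathcal{P}_n$, form the alternating sum
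\begin{equation*}
A_{\lambda,\mu}(S)=\sum_{\sigma\in\mathcal{S}_n}(-1)^{l(\sigma)}\,[x^{\sigma(\lambda+\rho)-\mu-\rho}]\ S\prod_{1\leq i<j\leq n}\frac{1}{1-qx_i/x_j}.
\end{equation*}
The Kostka-Foulkes polynomial is $K_{\lambda,\mu}(q)=A_{\lambda,\mu}(1)$. The $q$-multiplicities of \cite{L1,L2} are by definition
\begin{equation*}
u_{\lambda,\mu}(q)=A_{\lambda,\mu}\Big(\prod_{1\leq i<j\leq n}\frac{1}{1-\frac{q}{x_ix_j}}\Big),\qquad
U_{\lambda,\mu}(q)=A_{\lambda,\mu}\Big(\prod_{1\leq i\leq j\leq n}\frac{1}{1-\frac{q}{x_ix_j}}\Big).
\end{equation*}

\subsection{Crystals of type $C_n$ and the sum $X_{\lambda,(1^n)}(q)$}

Consider words on the ordered alphabet $1<2<3<\cdots<\overline{3}<\overline{2}<\overline{1}$. Read from left to right, a word acts on a Young diagram: the letter $k$ adds a box to row $k$, and $\overline{k}$ removes a box from row $k$. We call the word a \emph{path from $\kappa$ to $\lambda$} if it transforms $\kappa$ into $\lambda$ and all the intermediate shapes are partitions. Let $E^n_\lambda$ be the set of paths of length $n$ from $\emptyset$ to $\lambda$.

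These paths involve only the letters $k,\overline{k}$ with $k\leq n$, which are the vertices of the crystal $B$ of the vector representation of type $C_n$. By the tensor product rule, $E_\lambda^n$ is the set of highest weight vertices $b_1\otimes\cdots\otimes b_n$ of weight $\lambda$ in $B^{\otimes n}$. This is their standard description as oscillating tableaux (see \cite[Section 4]{RSW}).

The combinatorial $R$-matrix of $B\otimes B$ is the identity. In the normalization of \cite{HKOT,L2}, the local energy $H(a\otimes a')$ is $1$ for $a\geq a'$ and $0$ for $a<a'$. So the one dimension sum in (\ref{main}) is
\begin{equation}
X_{\lambda,(1^n)}(q)=\sum_{b\in E^n_\lambda}q^{H(b)}\quad\text{with}\quad H(b)=\sum_{k=1}^{n-1}(n-k)H(b_k\otimes b_{k+1}).\label{def_X}
\end{equation}

\section{Identities for the $q$-multiplicities}

\subsection{The linear form $\Phi_\mu$}

For $\mu\in\mathcal{P}_n$ and a symmetric function $f$, set
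\begin{equation*}
\Phi_\mu(f)=[x^\mu]\ f(x_1,\ldots,x_n)\,\Delta_n\quad\text{where}\quad\Delta_n=\prod_{1\leq i<j\leq n}\frac{1-x_j/x_i}{1-qx_j/x_i}
\end{equation*}
is expanded in powers of $q$. A monomial is a product of factors $x_j/x_i$ with $i<j$ in only finitely many ways, so $\Phi_\mu(f)\in\mathbb{Z}[q]$. Since $\Delta_n$ has degree $0$, we have $\Phi_\mu(f)=\Phi_\mu(f^{[|\mu|]})$. Thus $\Phi_\mu$ also applies to series such as $s_\lambda\Omega_\diamondsuit$.

\begin{lemma}
\label{lem_form}Let $\lambda,\mu\in\mathcal{P}_n$ and $d=(|\mu|-|\lambda|)/2$. Then
\begin{equation*}
K_{\lambda,\mu}(q)=\Phi_\mu(s_\lambda),\quad u_{\lambda,\mu}(q)=q^d\,\Phi_\mu(s_\lambda\Omega_{(1,1)}),\quad U_{\lambda,\mu}(q)=q^d\,\Phi_\mu(s_\lambda\Omega_{(2)}).
\end{equation*}
The last two polynomials vanish unless $d$ is a nonnegative integer.
\end{lemma}

\begin{proof}
Let a bar denote the substitution $x_i\mapsto x_i^{-1}$. For any series $F$ we have $[x^{\beta-\mu}]F=[x^\mu]\,x^\beta\overline{F}$. Take $\beta=\sigma(\lambda+\rho)-\rho$ and sum over $\sigma$ with signs. By (\ref{bialt}) this gives
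\begin{equation}
A_{\lambda,\mu}(S)=[x^\mu]\ s_\lambda(x_1,\ldots,x_n)\,\overline{S}\,\Delta_n.\label{general}
\end{equation}
The case $S=1$ is the first formula. In the other two cases $\overline{S}$ is $\Omega_\diamondsuit(x_1,\ldots,x_n)$ with each $x_ix_j$ replaced by $qx_ix_j$. Only its component of degree $2d$ contributes. This component is $q^d\Omega_\diamondsuit^{[2d]}$, and it is zero unless $d\in\mathbb{N}$.
\end{proof}

\subsection{Decomposition in terms of the $K_{\nu,\mu}(q)$ and link with the polynomials $K^\diamondsuit_{\lambda,\mu}(q)$}\label{sub_dec}

The next theorem is Lecouvey's expansion. Its versions with branching coefficients are obtained by inserting (\ref{interp}). See \cite{LS} for a type-independent treatment, and \cite[Section 5]{CKL} for a similar use of Littlewood's identities.

\begin{theorem}
\label{th_dec}Let $\lambda,\mu\in\mathcal{P}_n$ and $d=(|\mu|-|\lambda|)/2$. Then
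\begin{equation*}
u_{\lambda,\mu}(q)=q^d\sum_{\nu\in\mathcal{P}_n}m^{(1,1)}_{\lambda,\nu}K_{\nu,\mu}(q)\quad\text{and}\quad U_{\lambda,\mu}(q)=q^d\sum_{\nu\in\mathcal{P}_n}m^{(2)}_{\lambda,\nu}K_{\nu,\mu}(q).
\end{equation*}
\end{theorem}

\begin{proof}
Apply $\Phi_\mu$ to (\ref{def_m}) and use Lemma \ref{lem_form}. The terms with $\nu\notin\mathcal{P}_n$ drop out, since then $s_\nu(x_1,\ldots,x_n)=0$.
\end{proof}

\bigskip

The polynomials of Shimozono and Zabrocki are given by \cite[(7.6)]{SZ}:
\begin{equation*}
K^\diamondsuit_{\lambda,\mu}(q)=q^{|\mu|-|\lambda|}\sum_{\nu\in\mathcal{P}_n}m^\diamondsuit_{\lambda,\nu}K_{\nu,\mu}(q^2).
\end{equation*}
They enter \cite{L2} through this same formula, which up to normalization is their definition in \cite{Sh,LS}. Theorem \ref{th_dec} therefore says that $K^{(1,1)}_{\lambda,\mu}(q)=u_{\lambda,\mu}(q^2)$ and $K^{(2)}_{\lambda,\mu}(q)=U_{\lambda,\mu}(q^2)$.

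\bigskip

\noindent\textbf{Remark: }Formula (\ref{general}) also yields the decomposition of the polynomials $\widetilde{K}^\phi_{\lambda,\mu}(q)$ of \cite{L2}, for $\phi=B_n,C_n$ or $D_n$. Let $N$ be the set of positive roots of $\phi$ other than the $\varepsilon_i-\varepsilon_j$, and put $S=\prod_{\alpha\in N}(1-qx^\alpha)^{-1}$. By definition $\widetilde{K}^\phi_{\lambda,\mu}(q)=A_{\lambda,\mu}(S)$. The root spaces of the $-\alpha$, $\alpha\in N$, span a $GL_n$-module, and $\overline{S}$ is the graded character of its symmetric algebra. Hence $s_\lambda\overline{S}=\sum_\gamma r_\gamma(q)s_\gamma$ with $r_\gamma(q)\in\mathbb{N}[q]$, where $\gamma\in\mathbb{Z}^n$ is weakly decreasing. Defining $K_{\gamma,\mu}(q)=A_{\gamma,\mu}(1)$ for all such $\gamma$, we get
\begin{equation*}
\widetilde{K}^\phi_{\lambda,\mu}(q)=\sum_\gamma r_\gamma(q)K_{\gamma,\mu}(q).
\end{equation*}
In types $C_n$ and $D_n$, homogeneity gives $r_\gamma(q)=q^{(|\lambda|-|\gamma|)/2}r_\gamma(1)$. In all three types, $r_\gamma(1)$ is the branching coefficient $[V^{GL_n}(\gamma+(k^n)):V^\phi(\lambda+(k^n))]$ for $k\geq\max(0,-\gamma_n)$. Indeed, let $W_\phi$ be the Weyl group and $\rho_\phi$ the half sum of the positive roots. By Weyl's formula this branching coefficient equals
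\begin{equation*}
[x^{\gamma+(k^n)+\rho_\phi}]\sum_{w\in W_\phi}(-1)^{l(w)}x^{w(\lambda+(k^n)+\rho_\phi)}\prod_{\alpha\in N}(1-x^{-\alpha})^{-1}.
\end{equation*}
Every monomial coming from $w\notin\mathcal{S}_n$ has a negative exponent and does not contribute. The terms with $w\in\mathcal{S}_n$ give $r_\gamma(1)$ by (\ref{bialt}).

\section{Comparison with the one dimension sum when $\mu=(1,\ldots,1)$}\label{sec_proof}

\subsection{The form $\Phi_{(1^n)}$ and the generating series of paths}

Set $p=(q^{-1},q^{-2},q^{-3},\ldots)$ and $\pi_n=\prod_{k=1}^n(q^k-1)$. A homogeneous symmetric function $f$ has a well defined value $f(p)$ in the ring $\mathbb{Z}((q^{-1}))$ of formal Laurent series in $q^{-1}$.

\begin{lemma}
\label{lem_spec}If $f$ is a homogeneous symmetric function of degree $n$, then $\Phi_{(1^n)}(f)=\pi_nf(p)$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$ both sides are the constant $f$. For $n\geq1$, define symmetric functions $f_k$ and $g_k$, of degrees $n-k$ and $k$, by
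\begin{equation*}
f(z,y_1,y_2,\ldots)=\sum_{k=0}^nz^kf_k(y)\quad\text{and}\quad\prod_{j\geq1}\frac{1-ty_j}{1-qty_j}=\sum_{k\geq0}t^kg_k(y).
\end{equation*}
The factors of $\Delta_n$ which involve $x_1$ have product $\sum_kx_1^{-k}g_k(x_2,\ldots,x_n)$. The other factors form $\Delta_{n-1}$ in the variables $x_2,\ldots,x_n$. Extracting the coefficient of $x_1^1$ first, we find
\begin{equation*}
\Phi_{(1^n)}(f)=\Phi_{(1^{n-1})}\Big(\sum_{k=1}^nf_k\,g_{k-1}\Big),
\end{equation*}
and the sum on the right is homogeneous of degree $n-1$. At $y=p$ the product defining the $g_k$ telescopes to $1/(1-t)$, so $g_k(p)=1$ for all $k$. Since $f_0=f$, the induction hypothesis gives
\begin{equation*}
\Phi_{(1^n)}(f)=\pi_{n-1}\sum_{k=1}^nf_k(p)=\pi_{n-1}\big(f(1,p)-f(p)\big).
\end{equation*}
Finally the sequence $(1,p)$ equals $qp$, so $f(1,p)=q^nf(p)$.
\end{proof}

\bigskip

For a word $b=b_1\cdots b_n$, let $I(b)$ be the set of integer sequences $1\leq i_1\leq\cdots\leq i_n$ such that $i_k<i_{k+1}$ whenever $b_k<b_{k+1}$.

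\begin{lemma}
\label{lem_paths}For any partition $\lambda$,
\begin{equation*}
(s_\lambda\Omega_{(1,1)})^{[n]}=\sum_{b\in E^n_\lambda}\ \sum_{i\in I(b)}x_{i_1}\cdots x_{i_n}.
\end{equation*}
\end{lemma}

\begin{proof}
Consider first a weakly decreasing word which transforms a partition $\kappa$ into $\lambda$. It removes boxes from rows $1,2,\ldots$ in this order, reaching a shape $\nu$, and then adds boxes to rows $\ldots,2,1$ in this order. So the word is determined by $\nu$. Row $k$ is shortened while row $k+1$ still has length $\kappa_{k+1}$. Hence the first phase stays among partitions exactly when $\nu_k\geq\kappa_{k+1}$ for all $k$, that is, when $\nu\prec\kappa$. The second phase, run backwards from $\lambda$, gives in the same way the condition $\nu\prec\lambda$. Thus the weakly decreasing paths from $\kappa$ to $\lambda$ correspond to the partitions $\nu$ with $\nu\prec\kappa$ and $\nu\prec\lambda$. The path attached to $\nu$ has length $|\kappa|+|\lambda|-2|\nu|$.

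Now let $G^m_\lambda=\sum x_1^{\ell(w_1)}\cdots x_m^{\ell(w_m)}$, where $\ell$ is the length. The sum runs over the $m$-tuples of weakly decreasing words, possibly empty, such that $w_1\cdots w_m$ is a path from $\emptyset$ to $\lambda$. We claim that $G_\lambda^m=(s_\lambda\Omega_{(1,1)})(x_1,\ldots,x_m)$ for all $\lambda$. For $m=0$ both sides are $\delta_{\lambda,\emptyset}$. For $m\geq1$, put $y=(x_1,\ldots,x_{m-1})$ and $z=x_m$. We separate $w_m$, then apply the induction hypothesis, (\ref{pieri}) and (\ref{branch}):
\begin{equation*}
G^m_\lambda=\sum_{\nu:\ \nu\prec\lambda}z^{|\lambda|-|\nu|}\sum_{\kappa:\ \nu\prec\kappa}z^{|\kappa|-|\nu|}s_\kappa(y)\,\Omega_{(1,1)}(y)=s_\lambda(y,z)\,\frac{\Omega_{(1,1)}(y)}{\prod_{i<m}(1-x_iz)}.
\end{equation*}
The last fraction is $\Omega_{(1,1)}(y,z)$, which proves the claim.

To cut a word $b$ into weakly decreasing factors $w_1,\ldots,w_m$ is the same as to choose $i\in I(b)$ with entries at most $m$: the letter $b_k$ goes into $w_{i_k}$. The lemma follows by taking the terms of degree $n$ and letting $m$ tend to infinity.
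\end{proof}

\subsection{The identity $X=u$}

\begin{theorem}
\label{th_u}For every $\lambda\in\mathcal{P}_n$,
\begin{equation*}
u_{\lambda,(1^n)}(q)=q^{(n-|\lambda|)/2}X_{\lambda,(1^n)}(q).
\end{equation*}
\end{theorem}

\begin{proof}
Fix $b\in E^n_\lambda$. Put $h_0=0$, and $h_k=H(b_k\otimes b_{k+1})$ for $1\leq k<n$. Describe a sequence $i$ by its gaps $a_0=i_1$ and $a_k=i_{k+1}-i_k$. Then $i\in I(b)$ if and only if $a_k\geq1-h_k$ for $0\leq k<n$. Moreover $i_1+\cdots+i_n=\sum_k(n-k)a_k$. Summing geometric series, we obtain
\begin{equation}
\sum_{i\in I(b)}q^{-i_1-\cdots-i_n}=\prod_{k=0}^{n-1}\ \sum_{a\geq1-h_k}q^{-(n-k)a}=\prod_{k=0}^{n-1}\frac{q^{(n-k)h_k}}{q^{n-k}-1}=\frac{q^{H(b)}}{\pi_n}.\label{geom}
\end{equation}
Let $d=(n-|\lambda|)/2$. Lemmas \ref{lem_form} and \ref{lem_spec} give the first equality below, and Lemma \ref{lem_paths} with (\ref{geom}) gives the second:
\begin{equation*}
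u_{\lambda,(1^n)}(q)=q^d\pi_n\,(s_\lambda\Omega_{(1,1)})^{[n]}(p)=q^d\sum_{b\in E^n_\lambda}q^{H(b)}.
\end{equation*}
By (\ref{def_X}) the last sum is $X_{\lambda,(1^n)}(q)$.
\end{proof}

\subsection{The identity $X=U$}

\begin{theorem}
\label{th_U}For every $\lambda\in\mathcal{P}_n$,
\begin{equation*}
U_{\lambda,(1^n)}(q)=q^{n-|\lambda|}X_{\lambda,(1^n)}(q).
\end{equation*}
\end{theorem}

\begin{proof}
Let $d=(n-|\lambda|)/2$. By Theorem \ref{th_u} it is enough to show that $U_{\lambda,(1^n)}(q)=q^du_{\lambda,(1^n)}(q)$. Both sides vanish unless $d\in\mathbb{N}$. For $d\in\mathbb{N}$, Lemmas \ref{lem_form} and \ref{lem_spec} give
\begin{align*}
u_{\lambda,(1^n)}(q)&=q^d\pi_n\,s_\lambda(p)\ [t^d]\prod_{1\leq i<j}(1-tq^{-i-j})^{-1},\\
U_{\lambda,(1^n)}(q)&=q^d\pi_n\,s_\lambda(p)\ [t^d]\prod_{1\leq i\leq j}(1-tq^{-i-j})^{-1}.
\end{align*}
Replacing $j$ by $j-1$ turns the second product into $\prod_{1\leq i<j}(1-qt\,q^{-i-j})^{-1}$. This is the first product with $qt$ in place of $t$, so its coefficient of $t^d$ is $q^d$ times that of the first.
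\end{proof}

\bigskip

\noindent Replacing $q$ by $q^2$ in Theorems \ref{th_dec}, \ref{th_u} and \ref{th_U} yields all the equalities in (\ref{main}).

\bigskip

\noindent\textbf{Remark: }Take $n=3$ and $\lambda=(1,0,0)$, so that $d=1$. The paths $1\,2\,\overline{2}$, $1\,\overline{1}\,1$ and $1\,1\,\overline{1}$ have energies $0$, $1$ and $2$. Hence $X_{\lambda,(1^3)}(q)=1+q+q^2$. On the other side $(s_\lambda\Omega_{(1,1)})^{[3]}=s_{(1)}s_{(1,1)}$ takes the value $1/(\pi_1\pi_2)$ at $p$, and $\pi_3/(\pi_1\pi_2)=1+q+q^2$. Thus $u_{\lambda,(1^3)}(q)=q+q^2+q^3$ and $U_{\lambda,(1^3)}(q)=q^2+q^3+q^4$.

\end{document}
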